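\documentclass[onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\links}{\mathrm{links}}
\newcommand{\zz}{\langle z\rangle}

\begin{document}
\title{Identification of network modules with an optimal guarantee on the ratio association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that divides a network into a prescribed number $k$ of modules, in time nearly linear in the number of links at fixed $k$. Its expected ratio association is at least a fraction $c(1+\ln k/\sqrt h)/k$ of the optimum, where $h$ is the ratio of the largest to the mean degree and $c>0$ is an absolute constant. Earlier guarantees were of order $1/k$. Under the Small-Set Expansion Hypothesis we prove that the new guarantee is optimal up to a constant factor, for every $k\ge2$ and $h>1$, and that on arbitrary networks the threshold is exactly $1/k$.
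\end{abstract}
\maketitle

{\bf\noindent Ratio association scores a partition of a network by adding up the mean degrees inside its modules. Fast heuristics for maximizing it have long been available, but they do not say how far their output may be from the optimum. Here we determine how much an efficient method can promise. The answer depends on the number of modules and on the heterogeneity of the degrees. When the degrees are comparable, a random rounding of the leading eigenvectors improves on the known guarantee by a factor that grows with the number of modules. Strong hubs remove this gain. Under a standard hypothesis of complexity theory, both statements are sharp.}

\section{Introduction}

The modules of a network are groups of nodes that are densely linked among themselves. One way to find them is to fix their number $k$ and to maximize the {\it ratio association} \cite{shi}, an objective equivalent to that of kernel k-means \cite{dhillon}. Angelini, Boccaletti, Marinazzo, Pellicoro and Stramaglia \cite{source} derived it from a probabilistic autoencoder and optimized it by deterministic annealing. For $N$ nodes of mean degree $\zz$, they report a cost $\mathcal O(kN\zz)$ and good results on test networks. No bound on the distance from the optimum is given.

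The same objective has since been studied under other names. With a free number of modules it is NP-hard \cite{darlay}, and a matching attains half of the optimum \cite{aziz}. A limit on the number of modules is considered in Ref.~\cite{li}, and leads to the problem of finding $k$ disjoint subgraphs of largest total density. This is also NP-hard \cite{balalau}. The best guarantee in terms of $k$ that we know of has order $1/k$ \cite{nasir}, which a single densest subgraph already provides. We know of no matching lower bound on the difficulty of the problem.

Another line of work relates partitions to eigenvalues through higher-order Cheeger inequalities \cite{lot,lrtv}. These bound the fraction of links that {\it leave} a module. They become uninformative when that fraction, in the best partition, is well above $1/\ln k$.

In this paper we determine the best possible guarantee. Our algorithm has the cost of the annealing scheme up to logarithmic factors, and attains a fraction of order
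\begin{equation}\label{main}
\frac1k\left(1+\frac{\ln k}{\sqrt h}\right)
\end{equation}
of the optimum, where $h$ is the largest degree divided by $\zz$. On homogeneous networks with pronounced modules, a variant gains a power of $k$. We then show, under the Small-Set Expansion Hypothesis \cite{rs}, that no polynomial-time method improves on (\ref{main}) by more than a constant factor, or improves on that power.

Section II presents the algorithm and proves its guarantees. Section III applies them to several classes of networks and states their optimality, whose proof is completed in the Appendix. Section IV concludes.

\section{The method}

Let $G=(V,A)$ be a simple undirected graph with $N$ nodes, mean degree $\zz>0$ and largest degree $\Delta$. For $S\subseteq V$ put $\links(S,S)=\sum_{i,j\in S}A_{ij}$ and $d(S)=\links(S,S)/|S|$, with $d(\emptyset)=0$. The ratio association of a partition $\{\pi_a\}$ is
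\begin{equation}
\R=\sum_a d(\pi_a).
\end{equation}
Fix $2\le k\le N/2$, and let $\R^*$ be the maximum of $\R$ over partitions into exactly $k$ non-empty modules. We use the two parameters
\begin{equation}
h=\Delta/\zz\ge1,\qquad x=\R^*/(k\Delta)\in[0,1].
\end{equation}
The largest density $d^*=\max_Sd(S)$ satisfies $d^*\ge\max(\zz,x\Delta)$. The letter $c$ denotes positive absolute constants, which may change from line to line. The standard normal density and upper tail are $\varphi$ and $\bar\Phi$, and we recall that
\begin{equation}\label{mills}
\varphi(u)/(2u)\le\bar\Phi(u)\le\varphi(u)/u\qquad(u\ge1).
\end{equation}

The algorithm depends on an integer $r\le k-1$ and has four steps. Steps 2 and 3 are skipped when $k$ is below an absolute constant $k_0$.

{\it Step 1: one dense module.} Greedy removal of nodes of least degree finds, in linear time, a set $S$ with $d(S)\ge d^*/2$ \cite{charikar}. The first candidate partition is $\{S,V\setminus S\}$.

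{\it Step 2: embedding.} Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $A$, and let $\epsilon=1/(2\ln^2k)$. Compute an $N\times r$ matrix $X$ with orthonormal columns such that, with probability at least $1/2$,
\begin{equation}\label{embed}
y:=\frac{\mathrm{tr}\,X^{\top}AX}{r\Delta}\ \ge\ \frac{\lambda_1+\dots+\lambda_r}{r\Delta}-\epsilon .
\end{equation}
For this we use Theorem 1 of Ref.~\cite{musco}. For a matrix $M$ with $n$ columns, $\mathcal O(\epsilon^{-1}\log n)$ steps of simultaneous iteration give, with high probability, $r$ orthonormal vectors whose Rayleigh quotients for $MM^{\top}$ match the $r$ leading eigenvalues within $\epsilon\|M\|^2/2$. Take for $M$ the unsigned incidence matrix, augmented by the diagonal matrix of entries $\sqrt{\Delta-\deg i}$. Then $MM^{\top}=\Delta I+A$ has norm at most $2\Delta$, and (\ref{embed}) follows. We denote the rows of $X$ by $\mathbf v_i$ and put $\omega_i=\|\mathbf v_i\|^2$.

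{\it Step 3: rounding.} Let $p=1/(2r)$, and define $t$ by $\bar\Phi(t)=p$. Draw independent standard Gaussian vectors $\mathbf g_1,\dots,\mathbf g_r\in\mathbb R^r$. Say that $\mathbf g_a$ {\it marks} node $i$ if $\mathbf v_i\ne0$ and $\mathbf g_a\cdot\mathbf v_i\ge t\|\mathbf v_i\|$. Let $S_a$ be the set of nodes marked by $\mathbf g_a$ and by no other vector. Let $\pi_a$ be the densest of the level sets $\{i\in S_a:\omega_i\ge\theta\}$, $\theta>0$. The second candidate consists of $\pi_1,\dots,\pi_r$ and one module containing all remaining nodes.

{\it Step 4: completion.} Keep the better candidate. Go through the nodes in random order, making each one a module by itself, until there are exactly $k$ non-empty modules.

The number of arithmetic operations is dominated by Step 2, and is $\mathcal O\big(r(\zz+r)N\log N\log^2k\big)$.

\medskip\noindent{\bf Theorem 1.} {\it For every graph and every $2\le k\le N/2$, the output satisfies}
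\begin{align}
\E\,\R&\ge\frac ck\left(1+\frac{\ln k}{\sqrt h}\right)\R^*&&\text{\it if } r=\lfloor\sqrt k\rfloor,\label{ga}\\
\E\,\R&\ge c\,\zz\,\frac{k^{2x/(1+x)}}{\sqrt{\ln k}}&&\text{\it if } r=k-1.\label{gb}
\end{align}

Gaussian directions were applied to the spectral embedding in Ref.~\cite{lrtv}, and marking by a threshold comes from Ref.~\cite{cmm}. Ratios of order $\ln k/k$ arise from Gaussian tails in constraint satisfaction as well \cite{kkmo,kkt}. Here we must also control the random sizes of the modules and the unequal lengths of the vectors $\mathbf v_i$.

We begin with Step 4. It stops after at most $k$ nodes, and no module grows. A link inside a module survives if neither endpoint is among the first $k$ nodes. The expected value of $\R$ is therefore multiplied by at least
\begin{equation}\label{pad}
\frac{(N-k)(N-k-1)}{N(N-1)}\ge\frac16 .
\end{equation}
Hence Step 1 alone gives
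\begin{equation}\label{one}
\E\,\R\ge c\max(\zz,x\Delta).
\end{equation}
This proves the theorem for $k<k_0$. From now on $r$ and $t$ exceed suitable absolute constants, and in particular $\ln r\le t^2\le2\ln(2r)$.

Let $\Gamma(\rho)$ be the probability that two standard normal variables with correlation $\rho$ both exceed $t$. Expanding the indicator of $[t,\infty)$ in Hermite polynomials gives
\begin{equation}\label{hermite}
\Gamma(\rho)=p^2+\varphi(t)^2\rho+\Gamma_2(\rho),\qquad\Gamma_2(\rho)=\tfrac12t^2\varphi(t)^2\rho^2+\dots\qquad(0\le\rho\le1),
\end{equation}
where all coefficients of the series are non-negative. We set $\Gamma_2=0$ for negative arguments. Then $\Gamma_2$ is convex on $[-1,1]$, and $\Gamma_2(\kappa\rho)\le\kappa^2\Gamma_2(\rho)$ for $0\le\kappa\le1$.

\medskip\noindent{\bf Lemma 1.} {\it For any $X$ with orthonormal columns, the partition of Step 3 has $\E\,\R\ge r^2\Delta\,\Gamma_2(y)/600$.}

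\medskip\noindent{\it Proof.} Let $D_a$ be the sum of $\omega_l$ over the nodes $l$ marked by $\mathbf g_a$. Every level set $L$ of $S_a$ has $\links(L,L)\le d(\pi_a)|L|$. Integrating over $\theta$, as in Ref.~\cite{charikar}, we get
\begin{equation}\label{sweep}
d(\pi_a)\ge\sum_{i,j\in S_a}A_{ij}\min(\omega_i,\omega_j)/D_a .
\end{equation}

Fix nodes $i,j$ whose vectors are non-zero and have cosine $\rho_{ij}\ge0$. Let $\mathbf g'$ be the projection of $\mathbf g_a$ on a plane containing $\mathbf v_i$ and $\mathbf v_j$. Both nodes are marked by $\mathbf g_a$ with probability $\Gamma(\rho_{ij})\ge p^2$, while $\|\mathbf g'\|>2t$ has probability $e^{-2t^2}\le p^2/2$. So, with probability at least $\Gamma(\rho_{ij})/2$, both are marked and $\|\mathbf g'\|\le2t$. This event depends only on $\mathbf g'$, and we condition on a value of $\mathbf g'$ in it.

Let $b_l$ be the length of the projection of $\mathbf v_l/\|\mathbf v_l\|$ on the plane. Since $X^{\top}X=I$,
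\[
\sum_l\omega_l=r,\qquad\sum_l\omega_lb_l^2=2 .
\]
If $b_l\le1/4$, node $l$ is marked with conditional probability at most $\bar\Phi(t-2tb_l)$. In the three possible ranges of $b_l$, this conditional probability is bounded by
\[
\begin{array}{ll}
\bar\Phi(t-2/t)\le4e^2p&\text{if } b_l\le t^{-2},\\[2pt]
\bar\Phi(t/2)\le t^{-4}\le b_l^2\quad&\text{if } t^{-2}<b_l\le1/4,\\[2pt]
1\le16b_l^2&\text{if } b_l>1/4,
\end{array}
\]
where the first line uses (\ref{mills}). Thus $\E[D_a\,|\,\mathbf g']\le2e^2+32<50$, and Jensen's inequality gives $\E[1/D_a\,|\,\mathbf g']\ge1/50$. Independently of $\mathbf g_a$, no other vector marks $i$ or $j$ with probability at least $(1-2p)^{r-1}\ge1/e$. Taking expectations in (\ref{sweep}),
\begin{equation}\label{pairs}
\E\,d(\pi_a)\ge\frac1{300}\sum_{i,j:\ \rho_{ij}\ge0}A_{ij}\min(\omega_i,\omega_j)\,\Gamma(\rho_{ij}).
\end{equation}

To deal with the lengths, put $\kappa_{ij}=2\sqrt{\omega_i\omega_j}/(\omega_i+\omega_j)\le1$. Then $\min(\omega_i,\omega_j)\ge\kappa_{ij}^2(\omega_i+\omega_j)/4$. The sum in (\ref{pairs}) is therefore at least
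\[
\frac{r\Delta}2\sum_{i,j}\nu_{ij}\,\Gamma_2(\kappa_{ij}\rho_{ij}),\qquad\nu_{ij}=\frac{A_{ij}(\omega_i+\omega_j)}{2r\Delta},
\]
where pairs with a zero vector are omitted. The weights $\nu_{ij}$ add up to at most one, and $\sum\nu_{ij}\kappa_{ij}\rho_{ij}=y$. Since $\Gamma_2$ is convex and vanishes at zero, the last sum is at least $\Gamma_2(y)$. Summing over $a$ completes the proof. $\square$

\medskip
We can now prove Theorem 1. The normalized indicators of $k$ modules are orthonormal, so Ky Fan's inequality gives $\R^*\le\lambda_1+\dots+\lambda_k$. As $r\le k$, Eq.~(\ref{embed}) implies $y\ge x-\epsilon$.

Consider (\ref{ga}), whose right-hand side is $c\,x\Delta(1+\ln k/\sqrt h)$. It follows from (\ref{one}) if $\sqrt h\ge\ln k$ or if $x\le1/(\sqrt h\ln k)$. In the remaining case $x>2\epsilon$, so that $y\ge x/2$. By (\ref{mills}) and (\ref{hermite}), $r^2\Gamma_2(y)\ge t^4y^2/8$. Lemma 1 then gives
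\[
\E\,\R\ge c\,\Delta x^2\ln^2k\ge c\,x\Delta\ln k/\sqrt h,
\]
which proves (\ref{ga}) because here $\ln k/\sqrt h>1$.

For (\ref{gb}), replace $y$ by $\max(y,0)$, which does not change $\Gamma_2(y)$. Since
\[
\varphi(t)^2y\le\tfrac12\varphi(t)^2(t^{-2}+t^2y^2)\le2p^2+\Gamma_2(y),
\]
we have $\Gamma(y)\le3p^2+2\Gamma_2(y)$. Given $X$, Lemma 1 and (\ref{one}) thus yield an expected value of at least $c\zz\,\Gamma(y)/p^2$.

Write the two correlated normal variables as $\sqrt{(1+y)/2}\,u\pm\sqrt{(1-y)/2}\,u'$, with $u,u'$ independent. Both exceed $t$ when $|u'|\le1/t$ and $u\ge(t+1/t)\sqrt{2/(1+y)}$. By (\ref{mills}), $\Gamma(y)\ge c\,t^{-2}e^{-t^2/(1+y)}$, and so
\[
\Gamma(y)/p^2\ge c\,e^{t^2y/(1+y)}\ge c\,\big(k/\sqrt{\ln k}\big)^{2y/(1+y)}.
\]
The last exponent lies in $[0,1]$ and is at least $2x/(1+x)-2\epsilon$. This proves (\ref{gb}). $\square$

\section{Applications}

We first consider homogeneous networks, in which $h$ is bounded. Here (\ref{ga}) improves the guarantee of order $1/k$ by a factor of order $\ln k$, at a cost $\mathcal O\big((\sqrt k\zz+k)N\log N\log^2k\big)$. If the modules are pronounced, the gain is larger. Indeed, (\ref{gb}) delivers a fraction
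\[
c\,k^{-(1-x)/(1+x)}\big/\big(h\sqrt{\ln k}\big)
\]
of the optimum. In a regular network whose optimal modules keep on average half of their links, $1/k$ is thus replaced by $k^{-1/3}/\sqrt{\ln k}$.

As hubs appear, the gain in (\ref{ga}) decreases, and it is lost when $h$ reaches $\ln^2k$. For arbitrary networks one may use in Step 1 an exact densest subgraph \cite{goldberg}, or the linear-time approximation scheme of Ref.~\cite{gt}. By (\ref{pad}), the fraction obtained then tends to $1/k$, as closely as desired, when $N\to\infty$.

To show that these guarantees are the right ones, we use the Small-Set Expansion Hypothesis \cite{rs,rst}. It asserts that for every $\eta>0$ there is $\delta>0$ such that it is NP-hard to tell apart two kinds of regular graphs on $n_0$ nodes:

{\it Yes:} some set of $\delta n_0$ nodes keeps at least a fraction $1-\eta$ of its total degree inside.

{\it No:} every set of $\delta n_0$ nodes keeps at most a fraction $\eta$.

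\medskip\noindent{\bf Theorem 2.} {\it Assume this hypothesis and ${\rm NP}\ne{\rm RP}$. Fix $k\ge2$, $h_0>1$, $x_0\in(0,1)$ and $\gamma>0$. No randomized polynomial-time algorithm achieves any of the following:}

(a) {\it $\E\,\R\ge\dfrac{70}k\Big(1+\dfrac{\ln k}{\sqrt{h_0}}\Big)\R^*$ on all graphs with $h\le h_0$;}

(b) {\it $\E\,\R\ge(1+\gamma)\,\Delta\,k^{2x_0/(1+x_0)}$ on all graphs with $h\le1+\gamma$ and $x\ge x_0$;}

(c) {\it $\E\,\R\ge(1/k+\gamma)\,\R^*$ on all graphs.}

\medskip
Part (a) matches (\ref{ga}), part (b) matches the exponent in (\ref{gb}), and part (c) is exact. All three come from one statement, proved in the Appendix.

\medskip\noindent{\bf Proposition.} {\it Fix integers $k\ge2$ and $1\le\ell\le m$, a rational $w\in(0,1)$, and $\gamma>0$. Put}
\begin{equation}
\rho=\frac w{\sqrt\ell},\qquad\mathcal C=1+(k-1)\,w\,\frac{m+1}{m+\ell},\qquad\mathcal S=(mk^2)^{\rho/(1+\rho)} .
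\end{equation}
{\it Under the assumptions of Theorem 2, no randomized polynomial-time algorithm achieves $\E\,\R\ge(\mathcal S+\gamma)\zz$ on all graphs with $h\le(m+1)/2+\gamma$ and $\R^*\ge(\mathcal C-\gamma)\zz$.}

\medskip
To deduce Theorem 2, we apply the Proposition with a sufficiently small $\gamma$. For (a), let $\ell=m$ be the largest integer with $m+1<2h_0$, so that $m\ge2h_0/3$. Let $w_0=\min\{1/2,\sqrt m/\ln(mk^2)\}$, and take $w\in[w_0/2,w_0]$. Then $\mathcal S\le e$, $\mathcal C\ge kw_0/8$ and $1/w_0\le3(1+\ln k/\sqrt{h_0})$. Hence $\mathcal S/\mathcal C\le24e\,(1+\ln k/\sqrt{h_0})/k$, and $24e<70$.

For (b), take $\ell=m=1$ and $w\le x_0$ so close to $x_0$ that $\mathcal C>kx_0$. Then $\mathcal S\le k^{2x_0/(1+x_0)}$. For (c), take $m=\ell^2$, and let $\ell\to\infty$ and $w\to1$. Then $\mathcal C\to k$ and $\mathcal S\to1$.

Theorem 2 covers in particular any annealing scheme that runs in polynomial time. Conversely, the scheme of Ref.~\cite{source} acquires the optimal guarantee if it is run together with our algorithm and the better partition is kept.

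\section{Conclusions}

We have shown that the fraction (\ref{main}) of the optimal ratio association can be reached, up to a constant factor, in nearly linear time. This result is unconditional. Its optimality rests on the Small-Set Expansion Hypothesis, which is unproved, and refers to fixed $k$ and large $N$. The constants in (\ref{ga}) and in Theorem 2(a) do not match, and finding the exact one remains open. Our bounds concern the worst case, and we have not tested the algorithm numerically.

\section{Appendix}

Here we prove the Proposition. Passing from a graph to randomly shuffled tuples of its nodes is an idea of Refs.~\cite{rs,rst}, and it was used for other density problems in Ref.~\cite{manurangsi}. The bounds of Ref.~\cite{rst} carry an additive error that leaves very small sets uncontrolled. Such sets count fully in $\R$, so we need a different analysis. We also make the two sides of the construction unequal, which produces the dependence on $h$.

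Finite sets carry the uniform probability measure $\mu$, and norms and inner products refer to it. For a symmetric stochastic matrix $H$ on a set $\Omega$, put $Q(S,S')=\langle1_S,H1_{S'}\rangle$. We call $H$ {\it $(\sigma,\zeta)$-expanding} if $Q(S,S)\le\zeta\mu(S)$ whenever $\mu(S)\le2\sigma$.

\subsection{Leading eigenvectors are spread out}

The next lemma is a variant of a theorem of Barak {\it et al.} \cite{barak}, with the power of $\sigma$ that we need.

\medskip\noindent{\bf Lemma 2.} {\it Let $q>2$ and $0<\lambda<1$, and let $H$ be $(\sigma,\zeta)$-expanding with $2\zeta\le(\lambda/2)^q$. Let $W$ be the span of the mean-zero eigenvectors with eigenvalues of modulus at least $\lambda$. Then $\|f\|_q\le(4/\lambda)\,\sigma^{1/q-1/2}\|f\|_2$ for all $f\in W$.}

\medskip\noindent{\it Proof.} Let $\mu(S)\le2\sigma$ and $H_S=1_SH1_S$. For $f\ge0$ supported in $S$, integration over the level sets of $f^2$ gives $\sum H_{uv}\min(f_u,f_v)^2\le\zeta\sum f_u^2$. Also $\sum H_{uv}\max(f_u,f_v)^2\le2\sum f_u^2$. By Cauchy--Schwarz, $H_S$ has norm at most $\sqrt{2\zeta}$ on $L^2$. Jensen's inequality gives $|H_Sf|^{q/2}\le H_S|f|^{q/2}$ for any $f$, so $H_S$ has norm at most $(2\zeta)^{1/q}\le\lambda/2$ on $L^q$.

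Let $f$ maximize $\|f\|_q$ on the $L^2$ unit sphere of $W$. Write $f=Hg$ with $g\in W$. Then $\|g\|_2\le1/\lambda$ and $\|g\|_q\le\|f\|_q/\lambda$. Let $S$ be the set where $|f|$ or $\lambda|g|$ exceeds $\sigma^{-1/2}$, so that $\mu(S)\le2\sigma$. We decompose
\[
f=1_{S^c}f+1_SH1_{S^c}g+H_Sg .
\]
Since $\|\cdot\|_q\le\|\cdot\|_\infty^{1-2/q}\|\cdot\|_2^{2/q}$, each of the first two terms has $q$-norm at most $\sigma^{1/q-1/2}/\lambda$. The third has $q$-norm at most $\|f\|_q/2$. The claim follows. $\square$

\subsection{A random walk on tuples}

A {\it block} is an element of $\mathcal B=\Omega^\ell$, and a {\it tuple} is an element of $\mathcal B^T$. From a block $b$ we draw a block $b'$ as follows. Its entries are independent and uniform, except that, with probability $w$, the entry at a uniformly random position is drawn from row $b_1$ of $H$. Let $P_1$ be this transition matrix. From a tuple, we move each block independently by $P_1$ and then shuffle the $T$ blocks uniformly. The resulting matrix $P$ is doubly stochastic.

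\medskip\noindent{\bf Lemma 3.} {\it Given $\ell$, $w$ and $\varepsilon>0$, there are $\zeta,K>0$ with the following property. If $H$ is $(\sigma,\zeta)$-expanding and $\sigma T\ge K$, then all $f,g:\mathcal B^T\to[0,1]$, with means $\beta$ and $\alpha$, satisfy}
\[
\langle f,Pg\rangle\le(\alpha\beta)^{1/(1+\rho)}+\varepsilon\sqrt{\alpha\beta}.
\]

\noindent{\it Proof.} Put $q=1+1/\rho>2$. Choose $\lambda\in(0,1)$ and an integer $D$ with $\lambda/(1-\rho)+\rho^D\le\varepsilon/2$, and choose $\zeta$ as in Lemma 2. Let $\Lambda$ be the projector on $W$, and let $E$ denote the average over a block. Define two isometries from mean-zero functions on $\Omega$ to mean-zero functions on $\mathcal B$:
\[
(U\phi)(b)=\phi(b_1),\qquad(U'\phi)(b)=\ell^{-1/2}\sum_{j=1}^\ell\phi(b_j).
\]
Both have norm at most $\sqrt\ell$ on $L^q$, and the definition of the walk reads $P_1=E+\rho\,UHU'^*$. With $\rho_1=(1-\lambda)\rho$, we introduce the self-adjoint operators
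\[
B=E+\sqrt{\rho_1}\,U\Lambda U^*,\qquad B'=E+\sqrt{\rho_1}\,U'\Lambda U'^* .
\]
The first two parts of the proof are written for $B$ and apply equally to $B'$.

{\it One block.} There is $C\ge1$, depending only on $q$ and $\lambda$, such that for all real $a,u$
\[
|a+u|^q\le|a|^q+q|a|^{q-2}au+\frac{q(q-1)}{2(1-\lambda)}|a|^{q-2}u^2+C|u|^q .
\]
Indeed, by homogeneity we may take $a=1$. Taylor's formula then covers small $u$, and the last term covers the rest. We apply this with $a=E\phi$ and $u=B\phi-a$, and average. Here $Eu=0$ and $\|u\|_2^2\le\rho_1\|\phi-a\|_2^2$, while $(q-1)\rho_1=1-\lambda$. Bernoulli's inequality gives $|a|^q+\frac q2|a|^{q-2}\|\phi-a\|_2^2\le\|\phi\|_2^q$. Bounding $\|u\|_q$ by Lemma 2, we obtain
\begin{equation}\label{block}
\|B\phi\|_q^q\le\|\phi\|_2^q+\kappa\,\|\phi-E\phi\|_2^q,\qquad\kappa=C\ell^{q/2}(4/\lambda)^q\sigma^{1-q/2}.
\end{equation}

The same inequality holds for $\phi$ with values in a Euclidean space. To see this, apply (\ref{block}) to $\mathbf g\cdot\phi$, with $\mathbf g$ standard Gaussian, and average over $\mathbf g$. If $c_q$ is the $q$-th absolute normal moment, the left side becomes $c_q\|B\phi\|_q^q$. On the right, Minkowski's inequality gives $\E_{\mathbf g}\|\mathbf g\cdot\phi\|_2^q\le c_q\|\phi\|_2^q$, and likewise for the second term.

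{\it Many blocks.} For $J\subseteq\{1,\dots,T\}$ let $L_J=\prod_{i\in J}(I-E_i)$, where $E_i$ averages over block $i$. For Euclidean-valued $\phi$ we claim
\begin{equation}\label{tensor}
\|B^{\otimes T}\phi\|_q^q\le\sum_J\kappa^{|J|}\|L_J\phi\|_2^q ,
\end{equation}
an inequality of the type introduced in Ref.~\cite{kllm}. Apply (\ref{block}) in the last block, with the other blocks frozen, and then average over them. The result is
\[
\|B^{\otimes T}\phi\|_q^q\le\|B^{\otimes(T-1)}\phi\|_q^q+\kappa\,\|B^{\otimes(T-1)}L_{\{T\}}\phi\|_q^q .
\]
On the right, the functions depend on $T-1$ blocks and take values in the $L^2$ space of the last block. Induction on $T$ proves (\ref{tensor}).

Every $\phi$ is the orthogonal sum of its components $\phi_J=L_J\prod_{i\notin J}E_i\phi$, and we call $|J|$ the degree of $\phi_J$. Suppose that $\phi$ is symmetric in the blocks and has no components of degree above $D$. Components of equal degree then have equal norms. For each $j\le\min(D,T)$, at most a fraction $(D/T)^{|J|}$ of the $j$-element sets contain $J$. Hence
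\[
\|L_J\phi\|_2^2=\sum_{J'\supseteq J}\|\phi_{J'}\|_2^2\le(D/T)^{|J|}\|\phi\|_2^2 .
\]
The right side of (\ref{tensor}) is thus at most $\exp(\kappa D^{q/2}T^{1-q/2})\|\phi\|_2^q$. The exponent is a constant times $(\sigma T)^{1-q/2}$. For $K$ large enough, we conclude that
\begin{equation}\label{hyper}
\|B^{\otimes T}\phi\|_q\le\sqrt{1+\varepsilon/2}\;\|\phi\|_2 .
\end{equation}

{\it The bilinear form.} Shuffling commutes with $P_1^{\otimes T}$. We may therefore replace $f$ and $g$ by their symmetrizations, which have the same means and range, and $P$ by $P_1^{\otimes T}$. Let
\[
\tilde P_1=E+\rho_1UH\Lambda U'^*=B\,(E+UHU'^*)\,B' .
\]
The middle factor is a contraction on $L^2$, and $\|P_1-\tilde P_1\|\le\rho\lambda$. The tensor powers of $P_1$ and $\tilde P_1$ preserve the components. On degree $j$, each has norm at most $\rho^j$, and by telescoping their difference has norm at most $j\rho^j\lambda\le\lambda/(1-\rho)$. Let $f_0,g_0$ be the parts of $f,g$ of degree at most $D$. Since $\|f\|_2\|g\|_2\le\sqrt{\alpha\beta}$, we get
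\[
\langle f,P_1^{\otimes T}g\rangle\le\|B^{\otimes T}f_0\|_2\,\|B'^{\otimes T}g_0\|_2+\tfrac\varepsilon2\sqrt{\alpha\beta}.
\]
The function $\phi=B^{\otimes T}f_0$ is symmetric and has degree at most $D$. By H\"older's inequality and (\ref{hyper}),
\[
\|\phi\|_2^2=\langle f,B^{\otimes T}\phi\rangle\le\|f\|_{1+\rho}\,\sqrt{1+\varepsilon/2}\;\|\phi\|_2 .
\]
Therefore $\|\phi\|_2\le\sqrt{1+\varepsilon/2}\;\beta^{1/(1+\rho)}$, and the same holds for $g$ with $\alpha$. As $(\alpha\beta)^{1/(1+\rho)}\le\sqrt{\alpha\beta}$, the lemma follows. $\square$

\subsection{The network}

Let $\varepsilon>0$ be a small rational number. Constants in $\mathcal O(\cdot)$ will depend only on $k,\ell,m,w$. Take $\zeta,K$ from Lemma 3, put $M=\lceil K/\varepsilon\rceil$, and choose
\[
\eta\le\min\{\varepsilon/2,\ \zeta\varepsilon^2/(81M^2k)\}.
\]
Let $\delta$ be given by the hypothesis, and consider an instance with $\delta n_0\ge2$. A random set of $\delta n_0$ nodes keeps on average at least a fraction $\delta/2$ of its degree. So we may assume $\delta\le2\eta$, since otherwise there are no No instances.

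Let $H$ be the random walk matrix on the disjoint union $\Omega$ of $k$ copies of the instance. Put
\[
\tau=\delta/k,\qquad\sigma=M\tau,\qquad T=\lceil\varepsilon/\tau\rceil,\qquad\theta=T\tau .
\]
Then $\varepsilon\le\theta\le2\varepsilon$ and $\sigma T\ge K$. Since $T$ is a constant, the number $n_1$ of tuples is polynomial in $n_0$.

We turn $P$ into a simple bipartite graph $G$. Take a prime $s\in[n_1/\varepsilon^2,\,4n_1/\varepsilon^2]$. To each tuple we attach $m$ copies of $\mathbb F_s^2$, whose points are called {\it leaves}, and one further copy, whose points are called {\it hubs}. A leaf $(u,v)$ of the tuple $\mathbf x$ is linked to a hub $(u',v')$ of the tuple $\mathbf y$ when
\[
v+v'-uu'\in\{0,1,\dots,\lfloor sP_{\mathbf{xy}}\rfloor-1\}\pmod s .
\]
Each residue defines an $s$-regular bipartite graph between two copies of $\mathbb F_s^2$. Two distinct points have one common neighbor in it if their first coordinates differ, and none otherwise. Its singular values other than $s$ are therefore $\sqrt s$ or $0$.

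There are $N_1=n_1s^2$ hubs and $mN_1$ leaves, so $N=(m+1)N_1$. Leaves have degree in $[(1-\varepsilon^2)s^2,s^2]$, and hubs have degree in $m$ times this interval. We put $z_0=2ms^2/(m+1)$, which is the mean degree up to a factor $1-\mathcal O(\varepsilon^2)$.

Let $\pi$ contain $\alpha N_1$ hubs and $\beta mN_1$ leaves. Let $f(\mathbf x)$ be the fraction of the leaves of $\mathbf x$ that lie in $\pi$, and $g(\mathbf y)$ the corresponding fraction of hubs. The bound on the singular values, Cauchy--Schwarz and the double stochasticity of $P$ give
\begin{equation}\label{upper}
\links(\pi,\pi)\le2mN_1s^2\big(\langle f,Pg\rangle+\varepsilon\sqrt{\alpha\beta}\big).
\end{equation}
If $f$ and $g$ take only the values $0$ and $1$, direct counting gives
\begin{equation}\label{lower}
\links(\pi,\pi)\ge2mN_1s^2\big(\langle f,Pg\rangle-\varepsilon^2\big).
\end{equation}

Finally, define
\[
\Psi(\pi)=\frac{(m+1)(\alpha\beta)^{1/(1+\rho)}}{\alpha+m\beta},\qquad\psi(\pi)=\frac{(m+1)\alpha\beta}{\alpha+m\beta}.
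\]
The quantity $\psi$ is a weighted harmonic mean, so $\psi\le(m\alpha+\beta)/(m+1)$, and its sum over disjoint sets is at most one. Also $\psi\le\sqrt{m\alpha\beta}$, whence $\Psi\le m^{\rho/(1+\rho)}\psi^{(1-\rho)/(1+\rho)}$. By concavity, any $k$ disjoint sets satisfy
\begin{equation}\label{sum}
\sum_a\Psi(\pi_a)\le\mathcal S .
\end{equation}

\subsection{Yes instances}

The copies provide disjoint sets $S_1,\dots,S_{k-1}\subset\Omega$ with $\mu(S_a)=\tau$ and $Q(S_a,S_a)\ge(1-\eta)\tau$. Module $a$ receives the hubs of every tuple that has an entry in $S_a$ and none in the other sets. It receives leaves by the same rule, applied only to the first entries of the blocks. These modules are disjoint, and each has $\beta\le\theta$ and $\alpha\le\ell\theta$.

In a step of the walk from a uniform tuple, consider the event that block $i$ starts with an entry in $S_a$ and passes on, through $H$, an entry in $S_a$. Its probability is at least $w(1-\eta)\tau$. Given this event, the other first entries of the initial tuple and the other entries of the final one are each uniform, and there are at most $2\ell T$ of them. They all avoid $\bigcup_aS_a$ with probability at least $1-2\ell k\theta$. The events so obtained are disjoint for different $i$. Hence module $a$ has $\langle f,Pg\rangle\ge w\theta(1-\mathcal O(\varepsilon))$.

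Now delete any set $\mathcal D$ of at most $2\ell\varepsilon^2N$ nodes. This removes $\mathcal O(\varepsilon^2)N_1s^2$ links. By (\ref{lower}) and $\theta\ge\varepsilon$, each of the $k-1$ modules still has density at least
\[
z_0\Big(w\,\frac{m+1}{m+\ell}-\mathcal O(\varepsilon)\Big).
\]
All but $\mathcal O(\varepsilon)N$ nodes remain for a last module, of density $z_0(1-\mathcal O(\varepsilon))$. Thus $G-\mathcal D$ has
\begin{equation}\label{yes}
\zz=z_0(1\pm\mathcal O(\varepsilon)),\qquad h\le\frac{m+1}2+\mathcal O(\varepsilon),\qquad\R^*\ge(\mathcal C-\mathcal O(\varepsilon))\zz .
\end{equation}

\subsection{No instances}

The hypothesis does not force very small sets to expand, so we first isolate the exceptions. A set of at most $\delta n_0$ nodes of $\Omega$ has $Q(S,S)\le k\eta\tau$, because its part in each copy lies in a set of exactly $\delta n_0$ nodes. A set of measure at most $3\sigma$ splits into at most $9M$ pieces of at most $\delta n_0/2$ nodes. Summing over pairs of pieces, it has $Q(S,S)\le81M^2k\eta\tau\le\zeta\varepsilon^2\tau$.

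Let $Z$ be a maximal set, possibly empty, with $\mu(Z)\le3\sigma$ and $Q(Z,Z)\ge\zeta\mu(Z)$. Then $\mu(Z)\le\varepsilon^2\tau$. By maximality, every $S\subseteq\Omega'=\Omega\setminus Z$ with $\mu(S)\le2\sigma$ satisfies
\[
Q(S,S)+2Q(S,Z)\le\zeta\mu(S).
\]
Restrict $H$ to $\Omega'$ and move the missing weight of each row to the diagonal. The resulting matrix $H'$ is symmetric, stochastic and $(\sigma,\zeta)$-expanding. The walk $P'$ built from it dominates $P$ entrywise on the tuples that avoid $Z$.

These tuples have measure $\chi\ge1-\ell T\mu(Z)\ge1-2\ell\varepsilon^3$. For $f,g$ supported on them, Lemma 3 applied to $P'$, with means $\beta/\chi$ and $\alpha/\chi$, gives
\[
\langle f,Pg\rangle\le\chi^{-1}(\alpha\beta)^{1/(1+\rho)}+\varepsilon\sqrt{\alpha\beta}\le(\alpha\beta)^{1/(1+\rho)}+\mathcal O(\varepsilon)\sqrt{\alpha\beta}.
\]
Let $\mathcal Z$ be the set of nodes of $G$ attached to the other tuples, so that $|\mathcal Z|\le2\ell\varepsilon^3N$. For any non-empty $\pi$, apply (\ref{upper}) to $\pi\setminus\mathcal Z$, and bound the remaining links by the largest degree $ms^2$. This yields
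\begin{equation}\label{no}
\frac{d(\pi)}{z_0}\le\Psi(\pi)+\mathcal O(\varepsilon)+(m+1)\frac{|\pi\cap\mathcal Z|}{|\pi|}.
\end{equation}

\subsection{The test}

Call $\pi$ {\it anomalous} if $d(\pi)/z_0-\Psi(\pi)$, evaluated with accuracy $\varepsilon$, exceeds $C_1\varepsilon$. By (\ref{no}), we can fix $C_1=\mathcal O(1)$ so that, in a No instance, every anomalous set has $|\pi\cap\mathcal Z|\ge\varepsilon|\pi|$.

Suppose that an algorithm contradicts the Proposition. Start with $\mathcal D=\emptyset$, and in each round run it on $G-\mathcal D$ a large constant times $\log N$ times, stopping each run at its time bound. If no output contains an anomalous module, reject. Otherwise add one such module to $\mathcal D$. Accept as soon as $|\mathcal D|>2\ell\varepsilon^2N$. There are at most $N$ rounds.

In a No instance the deleted modules are disjoint, so $|\mathcal D|\le|\mathcal Z|/\varepsilon\le2\ell\varepsilon^2N$. The test never accepts.

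In a Yes instance, with $\varepsilon$ small compared with $\gamma$, Eq.~(\ref{yes}) shows that the algorithm's guarantee applies in every round. It gives $\E\,\R\ge(\mathcal S+\gamma/2)z_0$. Since $\R\le kmz_0$, each run has $\R\ge(\mathcal S+\gamma/4)z_0$ with probability bounded away from zero. By (\ref{sum}), such a partition contains an anomalous module. With probability at least $1/2$ no round fails, and the test accepts.

This places an NP-hard problem in RP, and the Proposition is proved. $\square$

\end{document}
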